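\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kbar}{\overline{k}}
\newcommand{\kk}{\mathbf k}
\newcommand{\Dt}{\tilde\Delta}
\newcommand{\Pt}{\tilde P}
\newcommand{\bPic}{\mathbf{Pic}}
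\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}

\title[Rational conic bundles with a prescribed discriminant cover]{Rational conic bundle threefolds with a prescribed quartic discriminant cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a geometrically integral \'etale double cover of a smooth plane quartic over a field $k$ of characteristic not $2$. Frei, Ji, Sankar, Viray, and Vogt proved that if the intermediate Jacobian torsor obstruction vanishes and the Prym curve has a $k$-point, then some conic bundle with this discriminant cover is rational, and its constant Brauer class detects whether an associated quadric surface fibration has a section. We replace these hypotheses by a necessary and sufficient condition. The hypothesis on the Prym curve can be omitted over local fields, but over no global field. We also show that $\PP^3_k$ has two conic bundle structures with the same discriminant cover and nonisomorphic generic fibers exactly when $\Br k[2]\neq0$.

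The main tool is a determination of all constant Brauer classes by which conic bundles with the given cover can differ.
\end{abstract}
\maketitle

\section{Introduction}

The intermediate Jacobian torsor (IJT) obstruction of Hassett--Tschinkel and Benoist--Wittenberg decides the rationality of smooth intersections of two quadrics in $\PP^5$ over any field \cite{HT21,BW23}. It is less decisive for conic bundles $X\to\PP^2$ that degenerate along a smooth quartic $\Delta$. There it depends only on the discriminant cover $\Dt\to\Delta$, and it can vanish when $X$ is irrational \cite{FJSVV1,JJ24}. The cover determines the Brauer class of the generic fiber $X_\eta$ only up to a constant. It is therefore natural to consider all conic bundles with a given cover together.

Throughout, $k$ is a field of characteristic different from $2$, and $\varpi\colon\Dt\to\Delta$ is a geometrically integral \'etale double cover of a smooth plane quartic over $k$. The cover determines the following objects (see Section~\ref{sec:background}):
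\begin{itemize}
\item the Prym curve $\Gamma$, of genus $2$;
\item the nonidentity component $\Pt$ of the kernel of $\varpi_*\colon\bPic_{\Dt}\to\bPic_\Delta$;
\item a double cover $Y\colon z^2=b(t,x)$ of $\PP^1\times\PP^2$, where $b$ has bidegree $(2,2)$.
\end{itemize}
The map $Y\to\PP^2$ is a conic bundle with discriminant cover $\Dt/\Delta$, and $\pi_1\colon Y\to\PP^1$ is a quadric surface fibration. The lines in the fibers of $\pi_1$ define a class $\beta\in\Br\Gamma[2]$, which is zero exactly when $\pi_1$ has a section.

The main theorem of Frei, Ji, Sankar, Viray, and Vogt \cite[Theorem 1.1]{FJSVV2} says that if the IJT obstruction vanishes and $\Gamma(k)\neq\emptyset$, then the following holds.
\begin{itemize}
\item[$(*)$] There is a rational conic bundle $X'\to\PP^2$ with discriminant cover $\Dt/\Delta$ such that $[Y_\eta]-[X'_\eta]\in\Br k[2]$ is zero if and only if $\pi_1$ has a section.
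\end{itemize}
They pose two questions. Does the vanishing of the IJT obstruction alone imply that some conic bundle with cover $\Dt/\Delta$ is rational? Can two conic bundles with the same cover and nonisomorphic generic fibers both be rational? We answer both questions, and we determine exactly when $(*)$ holds.

\begin{thm}\label{thm:main}
Let $\Dt/\Delta$ be as above.
\begin{enumerate}
\item If $\Pt(k)\neq\emptyset$, then there is a conic bundle $X^\sharp\to\PP^2$ with discriminant cover $\Dt/\Delta$ that is birational to a smooth quadric threefold $W$. The quadric $W$ has a point over $\kk(\Gamma)$, and the class $\alpha^\sharp:=[X^\sharp_\eta]-[Y_\eta]\in\Br k[2]$ pulls back to $\beta$ on $\Gamma$.
\item If some rational conic bundle with discriminant cover $\Dt/\Delta$ has generic fiber not isomorphic to $Y_\eta$, then $\Pt(k)\neq\emptyset$ and $W(k)\neq\emptyset$.
\item Statement $(*)$ holds if and only if either $\pi_1$ has a section, or $\Pt(k)\neq\emptyset$ and $W(k)\neq\emptyset$.
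\end{enumerate}
\end{thm}

\begin{cor}\label{cor:fields}\hfill
\begin{enumerate}
\item The vanishing of the IJT obstruction implies $(*)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\Gamma$ has index $1$;
\item $\bPic^1_\Gamma(k)\neq\emptyset$ and all quadratic forms in five variables over $k$ are isotropic;
\item $k$ is a local field.
\end{enumerate}
\item Suppose that $k$ is a global field and that $\pi_1$ has no section. Then $(*)$ holds if and only if $\Pt(k)\neq\emptyset$ and $b$ is not positive definite at any real place.
\end{enumerate}
\end{cor}

Part (2) of Theorem~\ref{thm:main} rests on a classification of the conic bundles with a given cover. Let $\cT\subset\Br k[2]$ be the set of classes $[X_\eta]-[Y_\eta]$, as $X$ runs over the conic bundles with discriminant cover $\Dt/\Delta$. It was known that $\cT=\{0\}$ when $\Dt$ has index $1$ \cite[Proposition 2.1]{FJSVV2}.

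\begin{thm}\label{thm:twists}
A class $\alpha\in\Br k[2]$ lies in $\cT$ if and only if at least one of the following holds:
\begin{enumerate}[(i)]
\item $\alpha=0$;
\item $\Pt(k)\neq\emptyset$ and $\alpha=\alpha^\sharp$;
\item $\beta(y)=\alpha_{\kk(y)}$ for some closed point $y\in\Gamma$ of odd degree;
\item $\beta+\alpha_\Gamma$ is the class of a smooth conic fibration over $\Gamma$ that is geometrically the projectivization of a rank $2$ vector bundle of odd degree.
\end{enumerate}
Cases \textup{(iii)} and \textup{(iv)} occur only if $\Gamma$ has index $1$. In particular, if $\Gamma$ has index $2$, then there are at most two possible generic fibers.
\end{thm}

The first question above has a negative answer and the second a positive one.

\begin{thm}\label{thm:counter}
Over every global field $k$ of characteristic different from $2$, there is a cover $\Dt/\Delta$ for which the IJT obstruction vanishes but no conic bundle with this discriminant cover is rational. One can arrange that none of them has a $k$-point. If $k$ has a real place, one can instead arrange that $Y(k)\neq\emptyset$.
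\end{thm}

\begin{thm}\label{thm:two}
There exist two rational conic bundles over $\PP^2_k$ with the same discriminant cover of a smooth quartic and with nonisomorphic generic fibers if and only if $\Br k[2]\neq0$.
\end{thm}

\begin{remarks}\hfill
\begin{enumerate}
\item By Corollary~\ref{cor:fields}, each cover in Theorem~\ref{thm:counter} is the discriminant cover of a rational conic bundle over every completion of $k$.
\item Over $\RR$, two conic bundles as in Theorem~\ref{thm:two} can exist only when $\Delta(\RR)$ is a single oval \cite[Theorem 1.2]{FJSVV2}. Thus this exceptional case does occur.
\item We do not decide whether $Y$ itself can be rational when $\pi_1$ has no section. None of the results above depends on the answer.
\end{enumerate}
\end{remarks}

The threefold $X'$ in \cite{FJSVV2} is built from an intersection of two quadrics containing a conic, which requires a point of $\Gamma$. We instead use a point of $\Pt$ to write $b$ as a quadratic form in five bilinear forms. Over $\mathbb C$, models of degree $4$ conic bundles as quadric threefolds blown up along a genus $2$ curve are due to Bernardara and Bolognesi \cite[Section 5]{BB13}. Our contribution to this construction is its descent to $k$ and the computation of its Brauer class.

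We use several other ideas from earlier work. The dictionary between sections of a quadric surface fibration and sections of its surface of lines appears in \cite{HT12}. Computing indices by Euler characteristics of twisted sheaves follows Krashen and Lieblich \cite{KL08}, and the proof of Proposition~\ref{prop:odd} is a numerical version of Kuznetsov's decomposition for quadric fibrations \cite{Kuz08}. The parity argument for Theorem~\ref{thm:counter} comes from Poonen and Stoll \cite{PS99}.

\subsection{Outline}
Section~\ref{sec:background} recalls the necessary background. In Section~\ref{sec:lines} we identify $\Pt$ with a component of the Picard scheme of the surface of lines. We construct $X^\sharp$ in Section~\ref{sec:quadric} and prove Theorem~\ref{thm:twists} in Section~\ref{sec:twists}. Theorem~\ref{thm:main} and Corollary~\ref{cor:fields} are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains the examples that prove Theorems~\ref{thm:counter} and~\ref{thm:two}.

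\subsection*{Notation}
We write $\eta$ for the generic point of $\PP^2$, $\kk(V)$ for the function field of $V$, and $[C]$ for the Brauer class of a conic $C$. Rationality and birationality are over $k$. The index of a curve is the greatest common divisor of the degrees of its closed points. Determinants of quadratic forms over a field are taken modulo squares.

We use twisted sheaves as in \cite{Lie08}. Twists add under tensor product and are preserved by pullback and proper pushforward. Over a field, the dimensions of $\gamma$-twisted vector spaces are the multiples of the index of $\gamma$. For $\alpha\in\Br k$, an $\alpha$-twisted sheaf becomes an ordinary sheaf over $\kbar$, and its numerical invariants are computed there. If $V$ is smooth, projective, and geometrically integral, then each point of $\bPic_V(k)$ is the class of an $\alpha$-twisted line bundle for a unique $\alpha\in\Br k$, its \emph{obstruction class}.

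\section{Conic bundles and Prym torsors}\label{sec:background}

A \emph{conic bundle} is a flat morphism $X\to\PP^2$ of relative dimension $1$, with $X$ smooth and projective and $\omega_X^{-1}$ relatively ample. The facts in Sections~\ref{sec:equations} and~\ref{sec:ijt} are taken from \cite{Bru08} and \cite[Sections 4 and 6]{FJSVV1}; see also \cite[Sections 2 and 5]{FJSVV2}.

\subsection{Equations}\label{sec:equations}
There are quadratic forms $Q_1,Q_2,Q_3$ in $x=(u,v,w)$ such that
\[
\Delta=V(Q_2^2-Q_1Q_3),\qquad \Dt=V(Q_1-r^2,\ Q_2-rs,\ Q_3-s^2)\subset\PP^4 .
\]
Conversely, these equations define a geometrically integral \'etale double cover whenever $\Delta$ is smooth. For $t=(t_0,t_1)$ put
\[
b(t,x)=t_0^2Q_1(x)+2t_0t_1Q_2(x)+t_1^2Q_3(x),\qquad f(t)=-\det b(t,\cdot).
\]
The sextic $f$ is separable, and $\Gamma$ is the double cover $g\colon\Gamma\to\PP^1$ given by $y^2=f(t)$. The threefold $Y\colon z^2=b(t,x)$ is smooth. The group $\Pic Y_{\kbar}$ consists of the pullbacks $\OO(i,j)$ from $\PP^1\times\PP^2$, all of which are defined over $k$.

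The relative variety of lines of $\pi_1$ is a smooth conic fibration $p\colon S\to\Gamma$, and $\beta$ is its Brauer class. A smooth quadric surface has a point if and only if it has a line over its discriminant extension. Hence $\pi_1$ has a section if and only if $\beta=0$, and in that case $Y$ is rational.

If $X$ has discriminant cover $\Dt/\Delta$, then $[X_\eta]-[Y_\eta]$ is constant by purity. It equals $[X_x]-[Y_x]$ for every $x\in(\PP^2\smallsetminus\Delta)(k)$.

\subsection{The IJT obstruction}\label{sec:ijt}
Let $P$ be the Prym variety of $\Dt/\Delta$. The line bundles $L$ on $\Dt$ with $\varpi_*L\simeq\OO_\Delta(1)$ form two $P$-torsors $P^{(1)}$ and $\Pt^{(1)}$, according as $h^0(L)$ is even or odd. Tensor product maps $\Pt\times P^{(1)}$ to $\Pt^{(1)}$. So if two of these three torsors have $k$-points, then so does the third.

For each $t$, the curve $\Dt$ lies on the quadric $b(t,x)=(t_0r+t_1s)^2$, which is a cone over the fiber $Y_t$. Each ruling of $Y_t$ therefore cuts out a pencil of degree $4$ on $\Dt$.

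\begin{prop}\label{prop:known}\hfill
\begin{enumerate}
\item \textup{(\cite[Section 5]{Bru08}, \cite[Theorem 4.5]{FJSVV1})} These pencils define a morphism $\Gamma\to P^{(1)}$, which induces isomorphisms $\bPic^0_\Gamma\simeq P$ and $\bPic^1_\Gamma\simeq P^{(1)}$.
\item \textup{(\cite[Section 6.4]{FJSVV1}, \cite[Theorem 3.11]{BW23})} For a conic bundle $X$ with discriminant cover $\Dt/\Delta$, the IJT obstruction vanishes if and only if $\Pt(k)\neq\emptyset$ or $\Pt^{(1)}(k)\neq\emptyset$. It vanishes if $X$ is rational.
\end{enumerate}
In particular, if the IJT obstruction vanishes and $\bPic^1_\Gamma(k)\neq\emptyset$, then $\Pt(k)\neq\emptyset$.
\end{prop}

\subsection{Models}
The following lemma is standard.

\begin{lemma}\label{lem:model}\hfill
\begin{enumerate}
\item Suppose that a line bundle valued quadratic form on a rank $3$ vector bundle over $\PP^2$ has discriminant divisor $\Delta$, with multiplicity one. Then its zero locus is a conic bundle.
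\item A class $\alpha\in\Br k[2]$ lies in $\cT$ if and only if $[Y_\eta]+\alpha$ has index at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Delta$ is smooth, the form has corank at most $1$ everywhere. Near a point of $\Delta$ it can be diagonalized with two unit entries and a local equation of $\Delta$. Flatness and smoothness follow.

(2) The condition is clearly necessary. Conversely, represent $[Y_\eta]+\alpha$ by a ternary form $\phi$ over $\kk(\PP^2)$. Its residue along a prime divisor $D$ is nontrivial exactly when $D=\Delta$. Hence there is an $\OO_{\PP^2,D}$-lattice on which a scalar multiple of $\phi$ is integral, with discriminant of valuation $1$ if $D=\Delta$ and valuation $0$ otherwise. For almost all $D$ we use $\phi$ itself and the span of a fixed basis. These lattices define a reflexive, hence locally free, sheaf on $\PP^2$, and (1) applies. The residue along $\Delta$ shows that the discriminant cover is $\Dt/\Delta$.
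\end{proof}

\section{The surface of lines}\label{sec:lines}

Let $Y^\circ\subset Y$ be the smooth locus of $\pi_1$. Its complement consists of six geometric points, so $Y^\circ$ and $Y$ have the same line bundles and the same sections of line bundles. Let $\cU$ be the universal line, with projections $\lambda\colon\cU\to S$ and $\epsilon\colon\cU\to Y$.

\begin{lemma}\label{lem:weil}
We have $\epsilon^{-1}(Y^\circ)=Y^\circ\times_{\PP^1}\Gamma$, and $\lambda$ identifies $Y^\circ$ with the Weil restriction of $S$ along $g\colon\Gamma\to\PP^1$.
\end{lemma}

\begin{proof}
Away from the branch points of $g$, this says that a smooth quadric surface is the product of its two rulings. \'Etale locally near a branch point, the family is $x_1x_2=x_3^2-\theta x_4^2$ for a local parameter $\theta$, and $\Gamma$ is $y^2=\theta$. The line through a point of $Y^\circ$ in the ruling $y$ has parameter
\[
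[x_1:x_3+yx_4]=[x_3-yx_4:x_2].
\]
The smooth locus of the singular fiber is covered by the charts $x_1\neq0$ and $x_2\neq0$. On the chart $x_1=1$, the functions $x_3,x_4$ are relative affine coordinates and the parameter is $x_3+yx_4$. So this chart is the Weil restriction of an affine chart of $S$. The other chart is symmetric.
\end{proof}

Since $Y$ is smooth, every section $\tau$ of $\pi_1$ over $\kbar$ lies in $Y^\circ$. By Lemma~\ref{lem:weil}, such sections correspond bijectively to sections $\sigma_\tau$ of $p$. A point $d=(x,r,s)$ of $\Dt$ gives the section
\[
\tau_d\colon t\longmapsto(t,\ x,\ z=t_0r+t_1s).
\]
These are exactly the sections contained in fibers of $Y\to\PP^2$. Write $\sigma_d=\sigma_{\tau_d}$. Let $\Pi$ be the component of $\bPic_S$ that contains the image of $j\colon\Dt\to\bPic_S$, $d\mapsto[\sigma_d]$. It is a torsor under $\bPic^0_S=\bPic^0_\Gamma$.

\begin{lemma}\label{lem:Pi}
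The map $j$ is nonconstant, and $\Pi\simeq\Pt$ over $k$.
\end{lemma}

\begin{proof}
The sections $\sigma_d$ form a divisor on $\Dt\times S$. Its fiber over a line $\ell\subset Y_t$ consists of the points $d$ with $\tau_d(t)\in\ell$, and so belongs to the pencil cut out by the ruling of $\ell$. Thus $j_*\colon\bPic^0_{\Dt}\to\bPic^0_\Gamma$ is, up to sign, dual to the embedding $\bPic^0_\Gamma\simeq P\subset\bPic^0_{\Dt}$ of Proposition~\ref{prop:known}(1). It is therefore surjective, and its kernel is the complementary abelian subvariety $A=\varpi^*\bPic^0_\Delta$. Hence $\Pi\simeq\bPic^1_{\Dt}/A$.

Let $\iota$ be the covering involution of $\Dt$. The map $1-\iota\colon\bPic^0_{\Dt}\to P$ also has kernel $A$, and $1-\iota$ maps $\bPic^1_{\Dt}$ onto $\Pt$ \cite{Mum74}. Hence $\Pt\simeq\bPic^1_{\Dt}/A$ as well.
\end{proof}

For the rest of the paper, fix $d\in\Dt(\kbar)$ and put $\sigma=\sigma_d$. For a line bundle $\cM$ on $S$, let $N(\cM)$ be the norm of $\lambda^*\cM$ along the double cover $\epsilon^{-1}(Y^\circ)\to Y^\circ$.

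\begin{lemma}\label{lem:numerics}
The following hold over $\kbar$.
\begin{enumerate}
\item For every line bundle $L$ on $\Gamma$, we have on $Y^\circ$
\[
N(p^*L(\sigma))=\OO(2+\deg L,\,1),\qquad \det\epsilon_*\lambda^*(p^*L(\sigma))=\OO(\chi(L),\,1).
\]
\item For every $\cM\in\Pi(\kbar)$, we have $\chi(\cM)=0$ and $h^0(\cM)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $\epsilon_*\lambda^*\sigma$ meets a smooth fiber $Y_t$ in its tangent plane section at $\tau_d(t)$. These plane sections are cut out by the polar form of $z^2-b$ at $\tau_d(t)$, which has bidegree $(2,1)$. Neither divisor contains a fiber of $\pi_1$, so $N(\OO(\sigma))=\OO(2,1)$. Clearly $N(p^*L)=\OO(\deg L,0)$. The second formula follows from $\det g_*\OO_\Gamma=\OO(-3)$ and $\chi(L)=\deg L-1$.

(2) For a section $\tau$ of $\pi_1$, the map $\lambda$ sends $\epsilon^{-1}(\tau)$ isomorphically to $\sigma_\tau$. Hence
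\begin{equation}\label{eq:intersect}
\sigma\cdot\sigma_\tau=\deg N(\OO(\sigma))|_\tau=2+\deg\OO(0,1)|_\tau .
\end{equation}
In particular $\sigma^2=2$. So $p_*\cM$ has rank $2$ and degree $2$, and $\chi(\cM)=0$.

An effective divisor in $|\cM|$ is the sum of some $\sigma_\tau$ and some fibers of $p$. Its intersection with $\sigma$ is $2$. By \eqref{eq:intersect}, no fibers occur and $\tau=\tau_{d'}$ for some $d'\in\Dt$. Since $j$ has finite fibers, $|\cM|$ is finite.
\end{proof}

\section{Constructing a quadric threefold with a conic bundle structure}\label{sec:quadric}

A \emph{quinary representation} of $b$ consists of a nondegenerate $5$-dimensional quadratic space $(E,q)$ over $k$ with $\det q=1$, and a bilinear map $\mu\colon k^2\times k^3\to E$, such that
\[
b(t,x)=q(\mu(t,x)).
\]
The form $\langle1\rangle\perp-q$ then has trivial signed discriminant. We write $\cl(q)\in\Br k[2]$ for its Clifford invariant. Note that $\mu(t,x)\neq0$ for all nonzero $t$ and $x$ over $\kbar$, because $Y$ is smooth.

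\begin{prop}\label{prop:incidence}
Given a quinary representation of $b$, put $W=V(q)\subset\PP(E)$ and
\[
I=\{(\xi,x)\in W\times\PP^2:\ \xi\perp\mu(t,x)\text{ for all }t\}.
\]
Then $I\to\PP^2$ is a conic bundle with discriminant cover $\Dt/\Delta$, and $[I_\eta]=[Y_\eta]+\cl(q)$. The map $I\to W$ is birational, and $W$ has a point over $\kk(\Gamma)$.
\end{prop}

\begin{proof}
The planes $\mu(k^2,x)$ form a subbundle $U$ of $E\otimes\OO_{\PP^2}$, and $I$ is the zero locus of $q$ in $\PP(U^\perp)$. The maps $U\to U^\vee$ and $U^\perp\to(U^\perp)^\vee$ induced by $q$ both have cokernel $(E\otimes\OO)/(U+U^\perp)$. So their determinants define the same divisor. The first determinant is $Q_1Q_3-Q_2^2$. By Lemma~\ref{lem:model}(1), $I$ is a conic bundle.

Over $\eta$ we have
\[
\langle1\rangle\perp-q\ \simeq\ \bigl(\langle1\rangle\perp-q|_U\bigr)\perp\bigl(-q|_{U^\perp}\bigr),
\]
and the two ternary summands define the conics $Y_\eta$ and $I_\eta$. As the sum has trivial signed discriminant, it has the shape $\delta\langle-a_1,-a_2,a_1a_2\rangle\perp-\delta\langle-a_3,-a_4,a_3a_4\rangle$. Its Clifford invariant is $(a_1,a_2)+(a_3,a_4)$, which is $[Y_\eta]+[I_\eta]$. This proves the formula for $[I_\eta]$. Taking residues identifies the discriminant cover.

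Each fiber of $I\to W$ is cut out in $\PP^2$ by two linear equations, so it is a nonempty linear space. Since $I$ and $W$ are integral threefolds, the map is birational.

Finally, over $\kk(\PP^1)$ the ternary form $b(t,\cdot)$ is a subform of $q$. Its orthogonal complement is a binary form of determinant $-f$, which becomes isotropic over $\kk(\Gamma)$.
\end{proof}

Let $\OO_S(1)$ be the tautological $\beta$-twisted line bundle on $S$, of degree $1$ on the fibers of $p$.

\begin{prop}\label{prop:representation}
Assume that $\Pi(k)\neq\emptyset$. Then all points of $\Pi(k)$ have the same obstruction class $\alpha^\sharp$. This class is $2$-torsion and satisfies $\alpha^\sharp_\Gamma=\beta$. Moreover, either $\alpha^\sharp=0$ and $\pi_1$ has a section, or $b$ has a quinary representation with $\cl(q)=\alpha^\sharp$.
\end{prop}

\begin{proof}
Two points of $\Pi(k)$ differ by a point of $\bPic^0_\Gamma(k)$. A line bundle of degree $0$ on $\Gamma$ has Euler characteristic $-1$, so the obstruction class of such a point is zero. This proves the first claim.

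Represent a point of $\Pi(k)$ by an $\alpha^\sharp$-twisted line bundle $\cM$. Then $\cM\otimes\OO_S(-1)$ descends to an $(\alpha^\sharp-\beta)$-twisted line bundle on $\Gamma$, so $\alpha^\sharp_\Gamma=\beta$. By Lemma~\ref{lem:numerics}(1), $\Hom(\OO(2,1),N(\cM))$ is a one-dimensional $2\alpha^\sharp$-twisted vector space. Hence $2\alpha^\sharp=0$. We use this space to regard $2\alpha^\sharp$-twisted objects as untwisted.

If $H^0(S,\cM)\neq0$, then this space is one-dimensional by Lemma~\ref{lem:numerics}(2). Thus $\alpha^\sharp=0$ and $\beta=0$, which is the first alternative.

Suppose that $H^0(S,\cM)=0$. Then $H^1(S,\cM)=0$ too. Put $\cM'=\cM\otimes p^*g^*\OO(1)$ and $H=H^0(S,\cM')$. Let $t\in\PP^1(\kbar)$ have distinct preimages $y,y'\in\Gamma$. The vanishing of the cohomology of $\cM$ shows that restriction gives an isomorphism
\begin{equation}\label{eq:split}
H_{\kbar}\simeq H_y\oplus H_{y'},\qquad\text{where } H_y=H^0(S_y,\OO(1)).
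\end{equation}
So $H$ is an $\alpha^\sharp$-twisted vector space of dimension $4$. Then $E_6=(\bigwedge^2H)^\vee$ is an ordinary $k$-vector space with a Pl\"ucker quadratic form $\phi$, defined up to a scalar. The two families of planes in $V(\phi)$ are the Severi--Brauer varieties $\PP(H)$ and $\PP(H^\vee)$. Hence $\phi$ has trivial signed discriminant and Clifford invariant $\alpha^\sharp$; see \cite[\S\S15--16]{KMRT}.

The rank $2$ twisted bundle $\cE=\epsilon_*\lambda^*\cM'$ on $Y^\circ$ has determinant $\OO(1,1)$ by Lemma~\ref{lem:numerics}(1). The natural map $H\to H^0(Y^\circ,\cE)$ induces $\bigwedge^2H\to H^0(Y,\OO(1,1))$. The target is spanned by $z$ and the bilinear forms in $(t,x)$, so the transpose is a $k$-linear map
\[
\kappa\colon k\oplus(k^2\otimes k^3)\longrightarrow E_6 .
\]
At a point $(t,x,z)$ of $Y^\circ$, the vector $\kappa(z,t\otimes x)$ is the second exterior power of the evaluation map from $H$ to the fiber of $\cE$. It is therefore decomposable. So the form $\phi(\kappa(z,t\otimes x))$ vanishes on $Y$, and
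\begin{equation}\label{eq:plucker}
\phi(\kappa(z,t\otimes x))=C\,(z^2-b(t,x))\quad\text{for some }C\in k.
\end{equation}

We claim that $C\neq0$. For $t$ as in \eqref{eq:split}, we have $Y_t=S_y\times S_{y'}$, and $\cE|_{Y_t}$ is the sum of the pullbacks of $\OO(1)$ from the two factors. Thus $\bigwedge^2H_{\kbar}\to H^0(Y_t,\det\cE)=H_y\otimes H_{y'}$ is the projection onto the middle summand of
\[
\textstyle\bigwedge^2H_y\oplus(H_y\otimes H_{y'})\oplus\bigwedge^2H_{y'}.
\]
So for this $t$, the vectors $\kappa(z,t\otimes x)$ fill out $(H_y\otimes H_{y'})^\vee$. The form $\phi$ is nondegenerate on this subspace, which proves the claim.

Rescale $\phi$ so that $C=1$. By \eqref{eq:plucker}, the vector $e=\kappa(1,0)$ satisfies $\phi(e)=1$ and is orthogonal to every $\kappa(0,t\otimes x)$. Take $E=e^\perp$, $q=-\phi|_E$, and $\mu(t,x)=\kappa(0,t\otimes x)$. Then $q\circ\mu=b$ and $\phi\simeq\langle1\rangle\perp-q$. Hence $\det q=1$ and $\cl(q)=\alpha^\sharp$.
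\end{proof}

Suppose that $\Pt(k)\neq\emptyset$, so that $\Pi(k)\neq\emptyset$ by Lemma~\ref{lem:Pi}. In the first alternative of Proposition~\ref{prop:representation}, set $X^\sharp=Y$ and let $W$ be a split smooth quadric threefold; both are rational. In the second, set $X^\sharp=I$ and take $W$ as in Proposition~\ref{prop:incidence}. In both cases $[X^\sharp_\eta]-[Y_\eta]=\alpha^\sharp$. This proves Theorem~\ref{thm:main}(1).

\section{The constant Brauer classes that occur}\label{sec:twists}

Fix a nonzero class $\alpha\in\Br k[2]$. In particular $k$ is infinite. Over $\kbar$, we trivialize the twist $\beta$ so that $\OO_S(1)$ becomes $\OO(\sigma)$. An $(\alpha-\beta)$-twisted coherent sheaf $F$ on $\Gamma$ then becomes an ordinary sheaf over $\kbar$. We write $\deg F$ and $\chi(F)$ for its degree and Euler characteristic.

\begin{prop}\label{prop:odd}
The class $\alpha$ lies in $\cT$ if and only if there is an $(\alpha-\beta)$-twisted coherent sheaf $F$ on $\Gamma$ with $\chi(F)$ odd.
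\end{prop}

\begin{proof}
For an $\alpha$-twisted coherent sheaf $\cG$ on $Y$, write $\det\cG_{\kbar}=\OO(i,j)$ and put $\deg_1\cG=i$. The degree of $\cG$ on the conic $Y_\eta$ is $2\deg_1\cG$.

\emph{Step 1: $\alpha\in\cT$ if and only if $\deg_1\cG$ is odd for some $\cG$.}
The conic $Y_\eta$ carries a $[Y_\eta]$-twisted line bundle $\OO_{Y_\eta}(1)$ of degree $1$. The cohomology groups of $\cG|_{Y_\eta}\otimes\OO_{Y_\eta}(-1)$ are $(\alpha-[Y_\eta])$-twisted vector spaces, and their Euler characteristic is $2\deg_1\cG$. The index of $\alpha-[Y_\eta]$ is a power of $2$, so it is at most $2$ if $\deg_1\cG$ is odd.

Conversely, if this index is at most $2$, take an $(\alpha-[Y_\eta])$-twisted vector space of dimension $2$ and tensor it with $\OO_{Y_\eta}(1)$. Any coherent extension $\cG$ to $Y$ has $\deg_1\cG=1$. Step 1 now follows from Lemma~\ref{lem:model}(2).

\emph{Step 2: from $F$ to $\cG$.}
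The sheaf $\cG=\epsilon_*\lambda^*(p^*F\otimes\OO_S(1))$ is $\alpha$-twisted, and its restriction to $Y^\circ$ is an exact functor of $F$. Line bundles generate $K_0(\Gamma_{\kbar})$, so Lemma~\ref{lem:numerics}(1) gives $\deg_1\cG=\chi(F)$.

\emph{Step 3: from $\cG$ to $F$.}
We first work over $\kbar$. The rank $2$ bundle $\cE=\epsilon_*\lambda^*\OO(\sigma)$ on $Y^\circ$ has a canonical section. By Lemma~\ref{lem:weil}, its zero scheme is the Weil restriction of $\sigma$, which is $\tau_d$. We have $\det\cE=\OO(-1,1)$ by Lemma~\ref{lem:numerics}(1). Since $\omega_{\Gamma/\PP^1}=g^*\OO(3)$, duality gives
\[
\cE^\vee=\epsilon_*\lambda^*\OO(-\sigma)\otimes\OO(3,0).
\]
The Koszul resolution of $\OO_{\tau_d}$ on $Y^\circ$ and the localization sequence now yield
\begin{equation}\label{eq:koszul}
[\OO_{\tau_d}]=[\OO]+[\OO(1,-1)]-[R\epsilon_*\lambda^*\OO(-\sigma)\otimes\OO(3,0)]
\end{equation}
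in $K_0(Y_{\kbar})$, modulo classes of points.

Given $\cG$, consider the bounded complex of $(\alpha-\beta)$-twisted sheaves on $\Gamma$
\[
F^\bullet=R(p\lambda)_*\bigl(L\epsilon^*\cG(3,0)\otimes\lambda^*\OO_S(-1)\bigr).
\]
Multiply \eqref{eq:koszul} by $[\cG]$ and take Euler characteristics. The degree of $\cG$ on $\tau_d$ is $\deg_1\cG$, so the projection formula gives
\[
\deg_1\cG\equiv\chi(\cG)+\chi(\cG(1,-1))-\chi(F^\bullet)\pmod{\rk\cG}.
\]
Both $\chi(\cG)$ and $\chi(\cG(1,-1))$ are even, as they are alternating sums of dimensions of $\alpha$-twisted vector spaces. The rank of $\cG$ is even too. Indeed, $\det\cG$ is twisted by $(\rk\cG)\alpha$ and its geometric class comes from $\Pic Y$, so $(\rk\cG)\alpha=0$.

Hence if $\deg_1\cG$ is odd, then $\chi(F^\bullet)$ is odd, and some cohomology sheaf of $F^\bullet$ has odd Euler characteristic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
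Clearly $0\in\cT$, and $\alpha^\sharp\in\cT$ by Section~\ref{sec:quadric}. Assume that $\alpha\neq0$, and put $\gamma=\alpha_\Gamma-\beta$.

In case (iii), a one-dimensional $\gamma$-twisted vector space at $y$ has Euler characteristic $\deg y$. In case (iv), the conic fibration is the projectivization of a $\gamma$-twisted vector bundle $V$ of rank $2$ and odd degree, so $\chi(V)$ is odd. In both cases $\alpha\in\cT$ by Proposition~\ref{prop:odd}.

Conversely, suppose that $\alpha=[X_\eta]-[Y_\eta]$ lies in $\cT$ and that (iii) fails. Then every $\gamma$-twisted torsion sheaf has even Euler characteristic. Let $n$ be the index of $\gamma$ over $\kk(\Gamma)$, and let $V$ be any $\gamma$-twisted vector bundle of rank $n$. Every $\gamma$-twisted coherent sheaf $F$ is generically isomorphic to some $V^{\oplus m}$, so $\chi(F)\equiv m\chi(V)\pmod2$. By Proposition~\ref{prop:odd}, $\chi(V)$ is odd for every choice of $V$.

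We now construct a $\gamma$-twisted vector bundle of rank $4$ with even Euler characteristic. Choose $x\in(\PP^2\smallsetminus\Delta)(k)$ with $Y_x\subset Y^\circ$. The curve $\epsilon^{-1}(Y_x)=Y_x\times_{\PP^1}\Gamma$ is a double cover of $\Gamma$. Pushing forward $\epsilon^*\OO_{Y_x}(1)\otimes\lambda^*\OO_S(-1)$ gives a $([Y_x]-\beta)$-twisted bundle of rank $2$ on $\Gamma$. Tensor it with a two-dimensional $[X_x]$-twisted vector space. The result is $\gamma$-twisted of rank $4$, and geometrically it is a sum of two isomorphic bundles. Therefore $n$ divides $4$ and $n\neq4$.

If $n=2$, then $\PP(V)$ shows that (iv) holds. If $n=1$, then $\deg V$ is even, and after tensoring with a power of $g^*\OO(1)$ we may assume that $\deg V=0$. Then $p^*V\otimes\OO_S(1)$ defines a point of $\Pi(k)$ with obstruction class $\alpha$. So (ii) holds by Lemma~\ref{lem:Pi} and Proposition~\ref{prop:representation}.

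It remains to prove the assertion about the index, for any $\alpha\in\Br k[2]$. The curve $\Gamma$ has a divisor of degree $2$, so it is enough to find one of odd degree. In case (iii) this is clear. In case (iv), the line bundle $\det V\otimes\det p_*\OO_S(1)$ is twisted by $2\alpha=0$, and so defines an ordinary line bundle on $\Gamma$. Its degree is $\deg V+2$, which is odd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We will use the following consequence of Theorem~\ref{thm:main}(1):
\begin{equation}\label{eq:index1}
\parbox{0.8\textwidth}{If the IJT obstruction vanishes and $\Gamma$ has index $1$, then $\Pt(k)\neq\emptyset$ and $W(k)\neq\emptyset$.}
\end{equation}
Indeed, $\bPic^1_\Gamma(k)\neq\emptyset$, so $\Pt(k)\neq\emptyset$ by Proposition~\ref{prop:known}. There is a morphism $\Gamma\to W$, so $W$ has a closed point of odd degree. By Springer's theorem \cite[Chapter VII]{Lam05}, it has a $k$-point.

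\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:quadric}.

For (2), let $X$ be rational with $\alpha=[X_\eta]-[Y_\eta]\neq0$. Then the IJT obstruction vanishes. If $\Gamma$ has index $1$, we conclude by \eqref{eq:index1}. Otherwise Theorem~\ref{thm:twists} shows that $\Pt(k)\neq\emptyset$ and $\alpha=\alpha^\sharp$. Thus $X_\eta\simeq X^\sharp_\eta$, and $W$ is birational to $X$. Since $W$ is then rational, it has a $k$-point.

For (3), if $\pi_1$ has a section, then $(*)$ holds with $X'=Y$. Suppose that it has none. Then $(*)$ asserts the existence of a rational $X'$ with $X'_\eta\not\simeq Y_\eta$, and by (2) this forces $\Pt(k)\neq\emptyset$ and $W(k)\neq\emptyset$. Conversely, under these two conditions $X^\sharp$ is rational. Moreover $\alpha^\sharp\neq0$, because $\alpha^\sharp_\Gamma=\beta\neq0$. So $(*)$ holds with $X'=X^\sharp$.
\end{proof}

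\begin{proof}[Proof of Corollary~\ref{cor:fields}]
(1) Case (a) follows from \eqref{eq:index1}. In case (b), $\Pt(k)\neq\emptyset$ by Proposition~\ref{prop:known}, and $W(k)\neq\emptyset$ by assumption.

Over a nonarchimedean local field, every genus $2$ curve satisfies $\bPic^1_\Gamma(k)\neq\emptyset$ by \cite[Theorem 7]{Lic69} and \cite[Footnote 10]{PS99}, so (b) applies. Over an archimedean local field, (a) applies unless $k=\RR$ and $\Gamma(\RR)=\emptyset$. In that case $\Br\Gamma=0$ by Witt's theorem \cite{Wit34}, so $\pi_1$ has a section.

(2) We may assume that $\Pt(k)\neq\emptyset$. As $\pi_1$ has no section, $W$ comes from a quinary representation $(E,q,\mu)$. By the Hasse--Minkowski theorem, $W(k)=\emptyset$ if and only if $q$ is definite at some real place. It remains to show that, over $\RR$, the form $q$ is definite if and only if $b$ is positive definite.

If $q$ is definite, then it is positive definite because $\det q=1$, and so $b$ is positive definite. Conversely, if $b$ is positive definite, then $q$ has positive index $3$ or $5$. Suppose that it is $3$. Composing $\mu$ with the orthogonal projection onto a maximal positive subspace gives a bilinear map $\RR^2\times\RR^3\to\RR^3$ with no nontrivial zeros. Its determinant is a real binary cubic form with no real root, which is impossible.
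\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two rational conic bundles with the same cover}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $\Br k[2]=0$, then the discriminant cover determines the generic fiber. Otherwise $k$ is infinite, and by Merkurjev's theorem \cite[Theorem 1.5.8]{GS17} there is a nonzero quaternion class $(a,c)$.

For $A,B,C\in k$, put $A'=A(A+1)$ and $B'=B(B+1)$. Expanding both sides verifies the identity
\begin{align*}
b'&:=(t_0u+A't_1v)^2+a^{-1}(at_0v+B^2t_1u)\bigl(at_0v+(B+1)^2t_1u\bigr)\\
&\phantom{:}=(t_0u+A^2t_1v)\bigl(t_0u+(A+1)^2t_1v\bigr)+a^{-1}(at_0v+B't_1u)^2 .
\end{align*}
Set $b=b'+c(t_0w)^2-ac(Ct_1w)^2$. Then
\[
Q_1=u^2+av^2+cw^2,\quad Q_2=(A'+B'+\tfrac12)uv,\quad Q_3=a^{-1}B'^2u^2+A'^2v^2-acC^2w^2 .
\]
So $\Delta$ is the preimage, under $(U_1,U_2,U_3)=(u^2,av^2,cw^2)$, of the conic
\[
(U_1+U_2+U_3)(B'^2U_1+A'^2U_2-a^2C^2U_3)=(A'+B'+\tfrac12)^2U_1U_2 .
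\]
For general $A,B,C$, this conic is smooth, avoids the coordinate points, and is transverse to the coordinate lines. Hence $\Delta$ is smooth.

The first expression for $b'$ shows that $x=(at_0,-B^2t_1,0)$, $z=t_0u+A't_1v$ is a section of $\pi_1$. So $Y$ is rational.

The second expression gives a quinary representation of $b$ with
\[
q=y_1y_2+a^{-1}y_3^2+cy_4^2-acy_5^2 .
\]
This form is isotropic. The form $\langle1\rangle\perp-q$ is Witt equivalent to $\langle1,-a,-c,ac\rangle$, so $\cl(q)=(a,c)$. By Proposition~\ref{prop:incidence}, $I$ is a rational conic bundle with the same discriminant cover as $Y$, and $[I_\eta]-[Y_\eta]=(a,c)\neq0$.
\end{proof}

\subsection{Covers that admit no rational conic bundle}

We use forms of the shape
\begin{equation}\label{eq:family}
b(t,x)=q_3(l(t,x))+m(t)\,w^2 .
\end{equation}
Here $q_3=\langle a,c,-ac\rangle$, the map $l\colon k^2\times k^3\to k^3$ is bilinear, and $m=m_0t_0^2+m_1t_0t_1+m_2t_1^2$. Put $h(t)=ac\det l(t,\cdot)$, and let $n(t)$ be the determinant of the binary form $b(t,\cdot)|_{w=0}$. The cubic $h$ and the quartic $n$ do not depend on $m$. Expanding the determinant gives
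\[
f=h^2-mn .
\]

\begin{lemma}\label{lem:family}
There is a nonempty Zariski open set $G$ of parameters $(a,c,l,m)$ on which $\Delta$ is smooth, $n$ is separable, and $n(0,1)\neq0$. It can be chosen so that, for every point of $G(k)$, one of $P^{(1)}$ and $\Pt^{(1)}$ has a $k$-point.
\end{lemma}

\begin{proof}
Let $G$ be defined by the following conditions: $ac\neq0$; the curve $\Delta$ is smooth and transverse to the line $w=0$; and $n(0,1)\neq0$. On $G$, the curve $b|_{w=0}=0$ in $\PP^1\times\PP^1$ is smooth. Hence $n$ is separable, and $l$ has no zeros on this $\PP^1\times\PP^1$.

To see that $G\neq\emptyset$, work over $\kbar$ and start from any $b$ with smooth $\Delta$, in general coordinates. The curve $b|_{w=0}=0$ is an intersection of two quadrics in $\PP^3$, so it lies on a quadric cone. Thus $b|_{w=0}=q_3(l')$ for a bilinear map $l'(t;u,v)$ with no zeros. The image of $l'$ is a subbundle $\OO(-1)^2\subset\OO_{\PP^1}^3$ with orthogonal complement $\OO(-2)$. So pairing with $l'$ is injective on the six-dimensional space of vectors $l''(t)$ of linear forms. It therefore maps that space onto the forms of bidegree $(2,1)$ in $(t;u,v)$. We can then choose $l=l'+wl''$ so that $b-q_3(l)$ is divisible by $w^2$.

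Now take a point of $G(k)$ and a closed point $x\in\Delta\cap\{w=0\}$. Over $\kk(x)$, the image of $l(\cdot,x)$ is a degenerate plane for $q_3$, so it is the orthogonal complement of an isotropic vector. Since $\det q_3=-1$, the restriction of $q_3$ to this plane is $\langle0,1\rangle$. Thus $b(\cdot,x)$ is the square of a linear form over $\kk(x)$, and $x$ lifts to a $\kk(x)$-point of $\Dt$. The sum of these lifts is a $k$-rational divisor whose pushforward lies in $|\OO_\Delta(1)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix distinct nonarchimedean places $\pp_0,\pp_1$, with $\pp_1$ of odd residue characteristic.

\emph{Step 1: local conditions.}
Over $k_{\pp_0}$, choose $a,c$ with $(a,c)\neq0$, and take $m=0$. Take $l(t,x)=(t_0+t_1M)x$, where $M$ is a $3\times3$ matrix with irreducible characteristic polynomial. The form $\langle1\rangle\perp-q_3$ is anisotropic, and $l$ has no zeros over $k_{\pp_0}$. So $z^2=b$ has no $k_{\pp_0}$-point, while $f=h^2$ takes nonzero square values. By compactness, for all nearby parameters in $G$ we have
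\[
Y(k_{\pp_0})=\emptyset\quad\text{and}\quad\Gamma(k_{\pp_0})\neq\emptyset .
\]

Over $k_{\pp_1}$, choose units $a,c$ such that $T^2-aT-c$ has irreducible reduction, and take $l=(t_0u,\ t_0v+t_1u,\ t_1v)$. Then $h=0$ and $n=ac(t_0^4-at_0^2t_1^2-ct_1^4)$. Take $m=\rho^{-1}m'$, where $\rho$ is a uniformizer and $m'$ is integral with irreducible reduction.

For all nearby parameters, $\rho f$ is integral and its reduction has no root in any odd degree extension of the residue field. So over any odd degree extension of $k_{\pp_1}$, all values of $f$ at nonzero vectors have odd valuation. Hence $\Gamma$ has index $2$ over $k_{\pp_1}$.

\emph{Step 2: approximation.}
By weak approximation, choose $a,c,l$ and then $m_0$ over $k$, close to the above values at $\pp_0$ and $\pp_1$. Choose them general enough that the plane with coordinates $(m_1,m_2)$ meets $G$.

Only finitely many cubic forms $H$ over $\kbar$ satisfy $H^2\equiv h^2\pmod n$, since such an $H$ is determined by its values at the four roots of $n$. So we may also choose $m_0$ such that the equation
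\begin{equation}\label{eq:square}
h^2-(m_0t_0^2+m_1t_0t_1+m_2t_1^2)\,n=H^2
\end{equation}
has no solution $(m_1,m_2,H)$ over $\kbar$.

By the Nullstellensatz, there is a finite set of places $\Sigma$ such that, for $\pp\notin\Sigma$, the data $a,c,l,m_0$ are integral at $\pp$ and \eqref{eq:square} has no solution over the algebraic closure of the residue field. Enlarge $\Sigma$ to contain $\pp_0$, $\pp_1$, and all archimedean and dyadic places. By the Chebotarev density theorem, there is a place $\pp_2\notin\Sigma$ at which $n$ has a root.

By strong approximation away from $\pp_2$, choose $(m_1,m_2)\in k^2$ such that:
\begin{itemize}
\item it is integral outside $\Sigma\cup\{\pp_2\}$;
\item it is close to the values of Step 1 at $\pp_0$ and $\pp_1$, and the resulting parameters lie in $G$;
\item $f(0,1)=h(0,1)^2-m_2n(0,1)$ is a nonzero square at the other places of $\Sigma$.
\end{itemize}

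\emph{Step 3: conclusion.}
The curve $\Gamma$ has a point at every place of $\Sigma\smallsetminus\{\pp_1\}$. It also has a point at $\pp_2$, above a root of $n$. At the remaining places outside $\Sigma$, the reduction of $f$ is geometrically not a square. So the reduction of $\Gamma$ is geometrically integral, and it has a smooth point over an odd degree extension of the residue field. This point lifts by Hensel's lemma. Thus $\Gamma$ has index $1$ over every completion except $k_{\pp_1}$.

The obstruction class of a point of $\bPic^1_\Gamma(k)$ would therefore be nonzero at $\pp_1$ and zero at all other places. This contradicts the reciprocity law for $\Br k$. Hence $\bPic^1_\Gamma(k)=\emptyset$, that is, $P^{(1)}(k)=\emptyset$.

By Lemma~\ref{lem:family}, $\Pt^{(1)}(k)\neq\emptyset$, so the IJT obstruction vanishes. It also follows that $\Pt(k)=\emptyset$ and that $\Gamma$ has index $2$. Theorem~\ref{thm:twists} now gives $\cT=\{0\}$. Every conic bundle with this cover is thus birational to $Y$. Since $Y(k)=\emptyset$, none of them has a $k$-point, by the Lang--Nishimura lemma.

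\emph{Step 4: examples with a rational point.}
If $k$ has a real place, take it for $\pp_0$. Replace the parameters at $\pp_0$ by
\[
a=c=-1,\qquad l=\bigl(t_1u,\ t_0v,\ (t_0-t_1)(u+v+w)\bigr),\qquad m=\delta(t_0^2+t_1^2),
\]
with $\delta>0$ small. The form $q_3$ is negative definite. The map $l$ vanishes at exactly three real points of $\PP^1\times\PP^2$, and $w\neq0$ at each. So $b$ is positive at these points and negative outside small disjoint neighborhoods of them. For nearby parameters in $G$, it follows that $Y(\RR)$ is disconnected. Also $\Gamma(\RR)\neq\emptyset$, since $f$ is close to $h^2$.

The equation
\[
m_0=z^2-q_3\bigl(l((1,0),(u,v,1))\bigr)
\]
has a solution $(u,v,z)$ for the parameters chosen at $\pp_0$, namely $(-1,0,\sqrt\delta)$. It also has one at $\pp_1$, because $z^2-au^2-cv^2$ is isotropic there. In Step 2, define $m_0$ by this equation, using a general $(u,v,z)\in k^3$ that approximates these two solutions. Then $Y(k)\neq\emptyset$.

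The rest of Steps 2 and 3 is unchanged, so the IJT obstruction vanishes and $\cT=\{0\}$. Finally, $Y$ is irrational because its real locus is disconnected \cite[Theorem 13.3]{DK81}.
\end{proof}

\begin{remark}
In the examples above $\Pt(k)=\emptyset$. The condition $W(k)\neq\emptyset$ in Theorem~\ref{thm:main}(3) cannot be omitted either. Let $k=\Q$ and $q=\langle1,1,1,1,1\rangle$, so that $\cl(q)=(-1,-1)$. Over $\Q_2$, the form $q$ is the sum of a hyperbolic plane and $\langle-1,-1,-1\rangle$.

Choose $\mu$ over $\Q$ that is $2$-adically close to $(0,(t_0+t_1M)x)$, with $M$ as in Step 1, and such that $b=q\circ\mu$ has smooth $\Delta$. Smoothness is a nonempty Zariski open condition on $\mu$, by the proof of Theorem~\ref{thm:two}. Then $Y(\Q_2)=\emptyset$, while $\Gamma(\RR)=\emptyset$ and $V(q)(\RR)=\emptyset$.

Proposition~\ref{prop:incidence} and Theorem~\ref{thm:twists} show that $\Pt(\Q)\neq\emptyset$ and $\cT=\{0,(-1,-1)\}$. The two corresponding conic bundles are birational to $Y$ and to $V(q)$, so neither has a rational point.
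\end{remark}

\begin{thebibliography}{FJSVV2}

\bibitem[BB13]{BB13} M. Bernardara and M. Bolognesi, \emph{Derived categories and rationality of conic bundles}, Compos. Math. \textbf{149} (2013), 1789--1817.

\bibitem[Bru08]{Bru08} N. Bruin, \emph{The arithmetic of Prym varieties in genus 3}, Compos. Math. \textbf{144} (2008), 317--338.

\bibitem[BW23]{BW23} O. Benoist and O. Wittenberg, \emph{Intermediate Jacobians and rationality over arbitrary fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 1029--1086.

\bibitem[DK81]{DK81} H. Delfs and M. Knebusch, \emph{Semialgebraic topology over a real closed field. II}, Math. Z. \textbf{178} (1981), 175--213.

\bibitem[FJSVV1]{FJSVV1} S. Frei, L. Ji, S. Sankar, B. Viray, and I. Vogt, \emph{Curve classes on conic bundle threefolds and applications to rationality}, Algebr. Geom. \textbf{11} (2024), 421--459.

\bibitem[FJSVV2]{FJSVV2} S. Frei, L. Ji, S. Sankar, B. Viray, and I. Vogt, \emph{Conic bundle threefolds differing by a constant Brauer class and connections to rationality}, arXiv:2406.13510.

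\bibitem[GS17]{GS17} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, 2nd ed., Cambridge University Press, 2017.

\bibitem[HT12]{HT12} B. Hassett and Y. Tschinkel, \emph{Spaces of sections of quadric surface fibrations over curves}, Compact moduli spaces and vector bundles, Contemp. Math. \textbf{564}, Amer. Math. Soc., 2012, 227--249.

\bibitem[HT21]{HT21} B. Hassett and Y. Tschinkel, \emph{Rationality of complete intersections of two quadrics over nonclosed fields}, Enseign. Math. \textbf{67} (2021), 1--44.

\bibitem[JJ24]{JJ24} L. Ji and M. Ji, \emph{Rationality of real conic bundles with quartic discriminant curve}, Int. Math. Res. Not. IMRN (2024), no.~1, 115--151.

\bibitem[KL08]{KL08} D. Krashen and M. Lieblich, \emph{Index reduction for Brauer classes via stable sheaves}, Int. Math. Res. Not. IMRN (2008); arXiv:0706.1072.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

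\bibitem[Kuz08]{Kuz08} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[Lam05]{Lam05} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem[Lic69]{Lic69} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem[Lie08]{Lie08} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

\bibitem[Mum74]{Mum74} D. Mumford, \emph{Prym varieties. I}, Contributions to analysis, Academic Press, 1974, 325--350.

\bibitem[PS99]{PS99} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2) \textbf{150} (1999), 1109--1149.

\bibitem[Wit34]{Wit34} E. Witt, \emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 4--11.

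\end{thebibliography}
\end{document}
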